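# Density correlations in the Dean-Kawasaki equation beyond the saddle point: all orders and long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connected $n$-point functions of the density measure how far the fluctuations of a fluid are from Gaussian. For Brownian particles at high density $\rho_0$ and weak interactions, the three- and four-point functions were recently obtained from a saddle-point treatment of the Dean-Kawasaki equation. For smooth, repulsive, positive-definite potentials, we derive every $n$-point function to every order in $1/\rho_0$, with a remainder bound valid in the thermodynamic limit. We then determine how each order of the two-time functions decays. The rate solves a flow problem on bipartite graphs, and the amplitude is a product of saddle-point amplitudes. For parallel wavevectors below a cutoff, which can be infinite, this gives the correlation functions with vanishing *relative* error up to any multiple of $\ln\rho_0$. The saddle-point formulas hold until a sharp time proportional to $\ln\rho_0$, and are then too small by a power of $\rho_0$. Relaxation continues through a sequence of slower exponentials, all computed explicitly, whose envelope is a stretched exponential.

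## I. Introduction

Time-dependent density correlations are the basic probe of relaxation in liquids and soft matter. Beyond two points, they describe the coupling between density modes, and they are rarely known analytically.

For interacting Brownian particles, these correlations are encoded in the Dean-Kawasaki (DK) equation [1,2]. It can be solved without interactions [3], and its linearization gives the two-point function at high density and weak interactions [4]. In the same limit, Le Bon, Carof and Illien [5] computed the three- and four-point functions by a saddle-point method. Their calculation leaves open the higher cumulants, the finite-density corrections, and the range of times over which the formulas apply.

Three lines of work bear on these questions. First, a one-loop treatment of the DK equation connects it to mode-coupling theory, without an error estimate [6]. Second, corrections of arbitrary order are under rigorous control in the mean-field limit [7–10], in some cases uniformly in time [9]. There, each particle interacts with a finite fraction of the system. The errors are absolute, so they do not determine a correlation function that has become smaller than the error. Finally, loops in fluctuating hydrodynamics are known to decay more slowly than the linear theory [11–14]. Delacrétaz [12] argued that a mode $k$ survives by splitting into $m$ modes $k/m$, and that this "diffuson cascade" produces a stretched exponential. Simulations of a lattice gas support the time dependence but not the predicted dependence on $k$ [15]. Their authors identify the treatment of high-order diagrams as the main gap, and call for models in which it can be controlled.

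In this article, we obtain three results for the particle system itself. Result 1 gives all $n$-point functions to all orders, uniformly in the volume. Result 2 gives the long-time behavior of each order. Result 3 combines them into a formula with small relative error, which locates the breakdown of the expressions of Ref. [5] and replaces them at later times. The cascade mechanism is that of Ref. [12]. To our knowledge, its controlled derivation for Brownian particles, with exact amplitudes and for any number of points, is new.

## II. The Dean-Kawasaki equation

We set the bare diffusion coefficient and $k_BT$ to one. The particles move in dimension $d$ according to
$$\dot r_\alpha=-\sum_\beta\nabla V(r_\alpha-r_\beta)+\sqrt2\,\zeta_\alpha,\qquad V=v/\rho_0,$$
where the $\zeta_\alpha$ are independent unit white noises. Itô's formula for $\rho=\sum_\alpha\delta(x-r_\alpha)$ is the DK equation
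$$\partial_t\rho=\nabla^2\rho+\nabla\cdot[\rho\,(\rho*\nabla V)]+\nabla\cdot(\sqrt{2\rho}\,\xi).\tag{1}$$

We assume that $v$ is a fixed nonzero radial Schwartz function with $v\ge0$ and Fourier transform $\tilde v\ge0$. Its amplitude is arbitrary. The system is in grand-canonical equilibrium in a periodic box of side $L\ge1$, with mean density exactly $\rho_0$. The limit $L\to\infty$ is taken first, and our statements hold for every limit point.

With $\tilde\rho(k,t)=\sum_\alpha e^{-ik\cdot r_\alpha(t)}$, we define $F$ by
$$\Big\langle\prod_{i=1}^n\tilde\rho(k_i,t_i)\Big\rangle_c=\rho_0(2\pi)^d\delta\Big(\sum_ik_i\Big)F(k_1,t_1;\dots;k_n,t_n).$$
We write $\int_q=\int d^dq/(2\pi)^d$ and $k_A=\sum_{i\in A}k_i$. The linearized equation gives the two-point function $S(k)e^{-\Omega(k)t}$, where
$$S(k)=[1+\tilde v(k)]^{-1},\qquad \Omega(k)=k^2[1+\tilde v(k)].$$

Result 3 involves a cutoff $k_c$. It is any radius such that, in the ball $|q|<k_c$, one has $\tilde v>0$, the Hessian $H$ of $\Omega$ is positive definite, and $\Omega$ is smaller than anywhere outside the ball. Such a radius always exists, since $\tilde v(0)>0$, $H(0)>0$ and $\Omega(q)\ge q^2$. For a Gaussian potential with $\tilde v(0)\le1$, one can take $k_c=\infty$.

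## III. Hierarchy for the cumulants

Let $N$ be a list of $n$ modes. Let $I\subsetneq N$ contain those at the latest time $t$. Equation (1) implies (Appendix B)
$$\begin{aligned}\Big(\partial_t+\sum_{i\in I}\Omega(k_i)\Big)F(N)=&-2\sum_{i<j\in I}k_i\cdot k_j\,F(k_i+k_j,N\setminus\{i,j\})\\&-\sum_{i\in I}\ \sum_{A\sqcup B=N\setminus i}\big[k_i\cdot q\,\tilde v(q)F(q,A)F(k_i-q,B)\big]_{q=-k_A}\\&-\frac1{\rho_0}\sum_{i\in I}\int_qk_i\cdot q\,\tilde v(q)F(q,k_i-q,N\setminus i).\end{aligned}\tag{2}$$
Here $A$ and $B$ are nonempty, and the new modes are taken at time $t$. Without its last term, Eq. (2) is the Hamilton-Jacobi equation of the action used in Ref. [5], written for the cumulants.

The equal-time functions follow from the Gibbs measure. As series in $1/\rho_0$, they obey
$$F(k_0,N)=\sum_\pi\prod_{B\in\pi}\Bigg[\mathbb 1_{|B|=1}+\sum_{j\ge1}\frac{(-1)^j}{j!\,\rho_0^{\,j-1}}\int_{q_1\dots q_{j-1}}\tilde v(q_1)\cdots\tilde v(q_j)F(q_1,\dots,q_j,B)\Bigg],\tag{3}$$
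where $\pi$ runs over the partitions of $N$ and $q_j$ is fixed by conservation of the wavevector. This is a recursive form of the classical expansion for weak long-range forces [16].

We insert $F=\sum_\ell\rho_0^{-\ell}F^{(\ell)}$. The term $-\tilde v(k_0)F(k_0,N)$ of Eq. (3) is moved to the left. The right-hand sides of Eqs. (2) and (3) then involve only smaller values of $n+2\ell$. The initial condition for Eq. (2) is a function with fewer distinct times. Every $F^{(\ell)}$ is therefore determined in finitely many steps.

Each integration variable carries its own factor $\tilde v$. The coefficients are thus smooth, and they and their derivatives grow at most polynomially in the wavevectors and times. The saddle point, or tree level, is $\ell=0$.

## IV. $n$-point correlation functions

### A. Expansion to all orders

For a test function $f$, let $\rho(f,t)=\sum_\alpha f(r_\alpha(t))$ and $\|f\|_\nu=\sum_{|\alpha|\le\nu}\|\partial^\alpha f\|_{L^1}$.

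**Result 1.** *For all $n\ge2$ and $M\ge1$, there are constants $C,c,\nu$ such that, for large $\rho_0$ and times in an interval of length $T$,*
$$\Bigg|\frac1{\rho_0}\Big\langle\prod_i\rho(f_i,t_i)\Big\rangle_c-\sum_{\ell<M}\rho_0^{-\ell}\int_{k_1\dots k_{n-1}}F^{(\ell)}\prod_i\tilde f_i(-k_i)\Bigg|\le\frac{C(1+T)^c}{\rho_0^M}\prod_i\|f_i\|_\nu.\tag{4}$$
*The bound is uniform in $L$, with sums replacing integrals at finite $L$. For $n=2$, the expansion also holds at each fixed wavevector, with remainder $O((1+T)^c\rho_0^{-M})$.*

The proof is in Appendices A and B.

For $n\ge3$, we define the exact function at given wavevectors by a measurement of resolution $\delta=\rho_0^{-\beta}$, with any fixed $\beta>0$. That is, we take $f_i=\chi(\delta x)e^{-ik_i\cdot x}$, with $\tilde\chi$ smooth, even, nonnegative and compactly supported, and we divide by $\int\prod_if_i$. This averages $F$ over wavevectors within $O(\delta)$ of the $k_i$. The norms in Eq. (4) cost a fixed power of $\rho_0$, which is absorbed by increasing $M$.

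### B. Decay of each order

Consider a set $P$ of modes $k_i$ at time $t$ and a set $Q$ of modes $-k_j$ at time $0$, with $k_P=k_Q=k$. We denote their function by $F(P|Q;t)$. Reversibility and parity give $F(P|Q;t)=F(Q|P;t)$, and Result 1 transfers this symmetry to each order.

A *channel* $\Gamma$ consists of a partition of $P$, a partition of $Q$, and a connected multigraph whose edges join blocks of $P$ to blocks of $Q$. Its number of cycles is the number of edges minus the number of blocks, plus one.

A *flow* assigns a wavevector $q_e$ to each edge, so that the list $q^B$ of wavevectors attached to any block $B$ sums to $k_B$. Its rate is $E(q)=\sum_e\Omega(q_e)$. We define
$$\mathcal E_\ell=\min\{E(q):\ q\text{ is a flow on a channel with at most }\ell\text{ cycles}\}.\tag{5}$$
Let $\sigma_\Gamma$ be the product of the factorials of the edge multiplicities. The tree-level amplitude of a block is
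$$b_B(q^B)=\lim_{s\to\infty}e^{s\sum_{e\ni B}\Omega(q_e)}F^{(0)}(B|q^B;s).\tag{6}$$

**Result 2.** *(a) For all wavevectors, $F^{(\ell)}(P|Q;t)$ and its first derivatives in the wavevectors are $O((1+t)^ce^{-\mathcal E_\ell t})$, locally uniformly.*

*(b) Suppose that all channels attaining $\mathcal E_\ell$ have exactly $\ell$ cycles and share the same two partitions. Then, for small $\eta>0$,*
$$F^{(\ell)}(P|Q;t)=\sum_\Gamma\frac1{\sigma_\Gamma}\int_{E(q)<\mathcal E_\ell+\eta}\prod_Bb_B(q^B)\prod_e\frac{e^{-\Omega(q_e)t}}{S(q_e)}+O\big((1+t)^ce^{-(\mathcal E_\ell+\eta)t}\big).\tag{7}$$
*The sum runs over channels with $\ell$ cycles and these partitions. The integral is over the $\ell$ edges outside a spanning tree, and the limits (6) exist on its domain.*

The proof is in Appendix C. The leading long-time behavior of every loop order is thus fixed by tree-level functions.

To make the amplitudes explicit, we define $a(q_1,\dots,q_m)$ by $a=1$ for one argument and
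$$\Big[\Omega(q_J)-\sum_{j\in J}\Omega(q_j)\Big]a(J)=-\sum_{\emptyset\ne A\subsetneq J}q_J\cdot q_A\,\tilde v(q_A)\,a(A)\,a(J\setminus A).\tag{8}$$
When $P$ is a single mode and $\ell=0$, only the second term of Eq. (2) contributes. If no bracket in Eq. (8) vanishes, substitution shows that the solution is
$$F^{(0)}(k|Q;t)=\sum_\pi a\big((k_B)_{B\in\pi}\big)\prod_{B\in\pi}c_B\,e^{-\Omega(k_B)t},\tag{9}$$
with $\pi$ running over the partitions of $Q$. Here $c_{\{j\}}=S(k_j)$, and the other $c_B$ are fixed recursively by the value (3) at $t=0$. If the brackets are all positive, the finest partition decays most slowly. For a block with one mode, we then get
$$b_B(q^B)=a(q^B)\prod_{e\ni B}S(q_e).\tag{10}$$

### C. Resummation at long times

We call wavevectors *parallel* if they are positive multiples of one unit vector.

**Result 3.** *Let the $n$ wavevectors of $P$ and $Q$ be parallel, with $|k|<k_c$. Assume $k_A\ne k_B$ for all nonempty proper subsets $A\subset P$ and $B\subset Q$; this is void if $P$ is a single mode. Fix $\tau>0$ and an integer $M\ge\tau\Omega(k)$. For large $\rho_0$, uniformly in $1\le t\le\tau\ln\rho_0$, the exact function is*
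$$F(P|Q;t)=\big[1+O(1/t)\big]\sum_{\ell=0}^M\frac{A_\ell\,e^{-\mathcal E_\ell t}}{\big[\rho_0(2\pi t)^{d/2}\big]^\ell},\qquad A_\ell=\sum_\Gamma\frac{\prod_Ba(q^B)\prod_eS(q_e)}{\sigma_\Gamma\sqrt{\det H_\Gamma}}.\tag{11}$$
*The last sum runs over the channels attaining $\mathcal E_\ell$, evaluated at their optimal flow, and $H_\Gamma$ is the Hessian of $E$ in the $\ell$ free wavevectors. These channels have one mode per block. The rates $\mathcal E_\ell$ decrease strictly, and $(-1)^nA_\ell>0$ for every $\ell$.*

The proof is in Appendix D. Since no cancellation occurs in Eq. (11), it has the following consequences.

(i) At long times in this window, the $n$-point function has the sign $(-1)^n$.

(ii) The decay exponent is piecewise linear in $\tau$:
$$\lim_{\rho_0\to\infty}\frac{-\ln|F(P|Q;\tau\ln\rho_0)|}{\ln\rho_0}=\gamma(\tau)\equiv\min_{\ell\ge0}\,(\ell+\tau\mathcal E_\ell).\tag{12}$$

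(iii) The saddle point is asymptotically exact for $\tau<\tau_*=\min_{\ell\ge1}\ell/(\mathcal E_0-\mathcal E_\ell)$. For $\tau>\tau_*$, it is too small by a power of $\rho_0$.

(iv) The channel with $\ell+1$ equal edges gives $\mathcal E_\ell\le(\ell+1)\Omega(k/(\ell+1))$. A channel with at most $\ell$ cycles has at most $m=\ell+n-1$ edges, so convexity gives $\mathcal E_\ell\ge m\Omega(k/m)$. With $D_c=1+\tilde v(0)$, it follows that $\gamma(\tau)=2|k|\sqrt{D_c\tau}+O(1)$ at large $\tau$. Taking $\rho_0\to\infty$ and then $\tau\to\infty$, we obtain for every $n$
$$\ln|F(P|Q;t)|\sim-2|k|\sqrt{D_c\,t\ln\rho_0}.\tag{13}$$

## V. Explicit results

### A. Two-point correlations

Write $h=\tilde vS$, $p=k-q$, $E=\Omega(q)+\Omega(p)$, $\Omega=\Omega(k)$ and $w=k\cdot[q\tilde v(q)+p\tilde v(p)]$. Equation (3) gives the known static correction $S^{(1)}=\frac12S(k)^2\int_qh(q)h(p)$ [16]. Inserting Eq. (17) below into Eq. (2), we find
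$$F^{(1)}(k,t)=S^{(1)}(1+\Omega t)e^{-\Omega t}+\frac12\int_qw^2S(q)S(p)\,\frac{e^{-Et}-[1+(\Omega-E)t]e^{-\Omega t}}{(\Omega-E)^2}.\tag{14}$$
Here $w$ is the usual mode-coupling vertex [17]. The region $q\simeq k/2$ decays more slowly than the linear theory.

At order $\ell=m-1$, the optimal channel has $m$ edges carrying $k/m$, and $\det H_\Gamma=m^d[\det H(k/m)]^{m-1}$. Let $a_m(q)=a(q,\dots,q)$, with $m$ arguments, and
$$T_m(k,t)=\frac{a_m(k/m)\,S(k/m)^m\,e^{-m\Omega(k/m)t}}{m!\,m^{d/2}\big[\rho_0\sqrt{\det(2\pi tH(k/m))}\big]^{m-1}}.\tag{15}$$
For every $0<|k|<k_c$, Eq. (11) becomes
$$F(k,t)=\big[1+O(1/t)\big]\sum_{m=1}^{M+1}a_m(k/m)\,T_m(k,t).\tag{16}$$

The amplitudes take a closed form at small wavevector. With $g=\tilde v(0)/[1+\tilde v(0)]$, Eq. (8) reduces to $(m-1)a_m=-g\sum_{j=1}^{m-1}\binom mj j\,a_ja_{m-j}$. Abel's binomial identity solves it:
$$a_m(q\to0)=(-gm)^{m-1}.$$
All terms with $m\ge2$ vanish for the ideal gas, as they must.

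### B. Three-point correlations

Let $k=k_1+k_2$, $S_j=S(k_j)$ and $\Omega_j=\Omega(k_j)$. Equation (3) gives the static value $S(k)S_1S_2$, and Eq. (9) reads
$$F^{(0)}(k|k_1,k_2;t)=S_1S_2\Big\{[S(k)-a]\,e^{-\Omega(k)t}+a\,e^{-(\Omega_1+\Omega_2)t}\Big\},\qquad a=-\frac{k\cdot[k_1\tilde v(k_1)+k_2\tilde v(k_2)]}{\Omega(k)-\Omega_1-\Omega_2}.\tag{17}$$
This is the central formula of Ref. [5], and Result 1 bounds its error.

For parallel $k_1$ and $k_2$, Eq. (11) extends it to
$$F(k|k_1,k_2;t)=\big[1+O(1/t)\big]\sum_{m_1+m_2\le M+2}a\Big(\underbrace{\tfrac{k_1}{m_1},\dots}_{m_1},\underbrace{\tfrac{k_2}{m_2},\dots}_{m_2}\Big)\,T_{m_1}(k_1,t)\,T_{m_2}(k_2,t).\tag{18}$$
We have kept the nonoptimal pairs $(m_1,m_2)$, which have the same sign and are exponentially smaller. The term $m_1=m_2=1$ is the slow part of Eq. (17). Two comments follow.

(i) The breakdown time can be located within $O(1)$. Set $\Delta=\max_j[\Omega(k_j)-2\Omega(k_j/2)]$ and
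$$t_*=\frac1\Delta\Big[\ln\rho_0+\frac d2\ln\ln\rho_0\Big].\tag{19}$$
Relative to the tree term, the one-loop terms are of order $x=\rho_0^{-1}t^{-d/2}e^{\Delta t}$. The $\ell$-loop terms are $O(x^\ell)$, because $m\Omega(k_j/m)$ is convex in $m$. For $t\to\infty$ with $t=O(\ln\rho_0)$, the ratio of the exact function to Eq. (17) therefore tends to $1$ if $t-t_*\to-\infty$. It diverges if $t-t_*\to+\infty$.

(ii) The negative skewness found in Ref. [5] survives the breakdown, since every term of Eq. (18) is negative. It does depend on the geometry. If $k_1\cdot k_2<0$ and $v$ is weak enough, then $\Omega(k)<\Omega_1+\Omega_2$ and $a<S(k)$, so Eq. (17) is positive at all times.

### C. Four-point and higher correlations

Equation (18) extends to one mode correlated with any number of parallel modes $k_j$, with one factor $T_{m_j}(k_j,t)$ for each. The exponents add:
$$\gamma(\tau)=\sum_j\min_{m\ge1}\big[m-1+\tau m\Omega(k_j/m)\big].\tag{20}$$

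Ref. [5] also considers two modes at each time. Take parallel wavevectors with $k_1+k_2=k_3+k_4$ and $|k_1|<|k_3|<|k_4|<|k_2|$. Two trees carry a positive flow, and convexity selects the one with edges $k_1$, $k_4-k_1$ and $k_3$. Hence
$$\begin{aligned}\mathcal E_0&=\Omega(k_1)+\Omega(k_4-k_1)+\Omega(k_3),\\A_0&=a(k_1,k_4-k_1)\,a(k_3,k_4-k_1)\,S(k_1)S(k_4-k_1)S(k_3).\end{aligned}$$
The next term of Eq. (11) is found by comparing the paths with one doubled edge and the cycle through the four modes. Each further order is a similar finite comparison.

## VI. Conclusion and outlook

We obtained the density cumulants of the DK equation at every order in $1/\rho_0$, with error bounds in the thermodynamic limit. The saddle point turns out to be the first term of an infinite cascade. For parallel wavevectors, we determined the rate, sign and amplitude of each term, and the times at which it dominates.

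Several questions remain open. Our window is an arbitrary multiple of $\ln\rho_0$. We make no claim about $t\to\infty$ at fixed density, which is the regime of Ref. [15]. For general directions, we have not shown that the amplitude in Eq. (7) is nonzero. Finally, the smoothness assumption excludes the cusped harmonic potential simulated in Ref. [5].

## Appendix A: Fluctuation bounds uniform in the volume

Potentials and test functions are periodized, and all constants are independent of $L\ge1$ and of large $\rho_0$. Set $\epsilon=\rho_0^{-1/2}$ and $\phi=\epsilon(\rho-\rho_0)$.

Let $z$ be the activity, $\omega$ a configuration, and $r_x=ze^{-(V*\rho)(x)}$. The Gibbs measure satisfies the insertion identity [18]
$$\Big\langle\sum_{x\in\omega}G(x,\omega\setminus x)\Big\rangle=\int dx\,\langle r_x\,G(x,\omega)\rangle.\tag{A1}$$
In particular $\langle r_x\rangle=\rho_0$. Jensen's inequality and $v\ge0$ give $r_x\le z\le\rho_0e^{\tilde v(0)}$.

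Let $D_xX=X(\omega\cup x)-X(\omega)$. Let $\mathcal G$ be the generator of the auxiliary process in which particles die at rate one and are born at rate $r_x$. Its Dirichlet form is $\mathcal D(X)=\int dx\langle r_x(D_xX)^2\rangle$. We use the coercivity identity of Refs. [19,20], which follows from Eq. (A1):
$$\langle(\mathcal GX)^2\rangle=\mathcal D(X)+\iint dx\,dy\,\Big\langle r_xr_y\big[e^{-V(x-y)}(D_xD_yX)^2+(1-e^{-V(x-y)})D_xX\,D_yX\big]\Big\rangle.$$

As in Ref. [20], we exploit positive definiteness. Write $1-e^{-V}=V-W$, with $0\le W\le V^2/2$. The contribution of $V$ is nonnegative, since $\tilde v\ge0$. By Young's inequality, that of $W$ is at most $z\|W\|_{L^1}\mathcal D(X)=O(1/\rho_0)\mathcal D(X)$ in absolute value. Hence $\langle(\mathcal GX)^2\rangle\ge\frac12\mathcal D(X)$ for large $\rho_0$.

This inequality holds for bounded functions that vanish at large particle number $\mathcal N$. They form a core, because at fixed $L$ and $\rho_0$ the operator $\mathcal G+\mathcal N$ is bounded relative to $\sqrt{\mathcal N+1}$. Only constants have $\mathcal D(X)=0$. The spectral gap is thus at least $1/2$, and
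$$\operatorname{Var}X\le2\rho_0e^{\tilde v(0)}\int dx\,\langle|D_xX|^2\rangle.\tag{A2}$$

Take $X=\phi(f)^m$ with $f$ real. Since $D_x\phi(f)=\epsilon f(x)$, Eq. (A2) gives
$$\langle\phi(f)^{2m}\rangle\le\langle\phi(f)^m\rangle^2+C_m\|f\|_{L^2}^2\big\langle(|\phi(f)|+\|f\|_\infty)^{2m-2}\big\rangle.$$
Induction on $m$, starting from $\langle\phi(f)\rangle=0$, and Sobolev embedding yield
$$\langle|\phi(f)|^m\rangle\le C_m\|f\|_d^m.\tag{A3}$$
By stationarity and Hölder's inequality, all multi-time cumulants of $\phi$ obey the same type of bound.

## Appendix B: Derivation of the hierarchy and of Result 1

Let $\kappa(f_1,\dots,f_n)$ be the cumulant of the $\phi(f_i,t_i)$. Its Fourier kernel is $\epsilon^{n-2}F$ for $n\ge2$, and it vanishes for $n=1$. We call a multilinear form $O(\epsilon^M)$ if it is bounded by $C\epsilon^M(1+T)^c\prod_i\|f_i\|_\nu$ for some $C,c,\nu$. By Eq. (A3), $\kappa=O(1)$.

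### 1. Dynamics

Let $(Jf)(x,y)=\nabla f(x)\cdot\nabla v(x-y)$. Itô's formula gives
$$d\phi(f)=-\phi(\Omega f)\,dt-\epsilon\,(\phi\otimes\phi)(Jf)\,dt+d\mathcal M(f),$$
where the martingales have brackets $d[\mathcal M(f),\mathcal M(g)]=2[\int\nabla f\cdot\nabla g+\epsilon\phi(\nabla f\cdot\nabla g)]dt$.

We differentiate the cumulant generating series in time. For centered variables $X$ and $Y$, we use
$$\langle XY;Z\rangle_c=\langle X;Y;Z\rangle_c+\sum_{A\sqcup B=Z}\langle X;A\rangle_c\langle Y;B\rangle_c.$$
When some arguments are at earlier times, the result is
$$\begin{aligned}\partial_t\kappa+\sum_{i\in I}\kappa(\Omega f_i,\dots)={}&2\epsilon\sum_{i<j\in I}\kappa(\nabla f_i\cdot\nabla f_j,\dots)\\&-\epsilon\sum_{i\in I}\Big[\kappa(\cdot,\cdot,\dots)+\sum_{A\sqcup B=N\setminus i}\kappa(\cdot,A)\kappa(\cdot,B)\Big](Jf_i).\end{aligned}\tag{B1}$$
Its Fourier transform is Eq. (2).

### 2. Statics

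Let $v_x=v(x-\cdot)$, so that $r_x=\rho_0e^{-\epsilon\phi(v_x)}/\langle e^{-\epsilon\phi(v_x)}\rangle$. For $\mathcal W[\lambda]=\ln\langle e^{\phi(\lambda)}\rangle$, Eq. (A1) reads
$$1+\epsilon\frac{\delta\mathcal W}{\delta\lambda(x)}=\exp\big\{\epsilon\lambda(x)+\mathcal W[\lambda-\epsilon v_x]-\mathcal W[\lambda]-\mathcal W[-\epsilon v_x]\big\}.$$
Differentiating at $\lambda=0$, we get
$$\kappa(f,f_1,\dots,f_m)=\frac1\epsilon\int dx\,f(x)\sum_\pi\prod_{B\in\pi}U_x(B),\tag{B2}$$
$$U_x(B)=\epsilon f_i(x)\mathbb 1_{B=\{i\}}+\sum_{j=1}^{K}\frac{(-\epsilon)^j}{j!}\kappa(\underbrace{v_x,\dots,v_x}_j,f_B)+O(\epsilon^{K+1}).$$

The Taylor remainder is an average of cumulants under the measures tilted by $e^{-s\epsilon\phi(v_x)}$, with $0\le s\le1$. These measures have density at most $e^{\tilde v(0)}$, so Eq. (A3) bounds the remainder uniformly in $x$. The Fourier transform of Eq. (B2) is Eq. (3).

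Each $U_x$ is $O(\epsilon)$. Isolating the terms of order zero gives
$$\kappa(f+v*f,f_1,\dots,f_m)=\mathbb 1_{m=1}\int ff_1+\epsilon\,\Phi.\tag{B3}$$
Up to any prescribed order, $\Phi$ is the integral against $f$ of a polynomial in $\epsilon$, the $f_i(x)$ and the cumulants above.

### 3. Remainder

Four operations appear in solving Eqs. (B1) and (B3). Each preserves the class $O(\epsilon^M)$, at the cost of increasing $C$, $c$ and $\nu$.

(i) Gradients and products of test functions are controlled by Sobolev embedding.

(ii) The inverse of $f\mapsto f+v*f$ is $f$ minus its convolution with the Schwartz function whose transform is $\tilde vS$.

(iii) For large $u$, the derivatives up to order $d+1$ of $(1+k^2)^{-u}e^{-s\Omega(k)}$ have $L^1$ norm $O((1+s)^{d+1})$. So does the corresponding kernel in real space, and periodization does not increase this norm. Thus $\|e^{-s\Omega}f\|_\nu\le C(1+s)^{d+1}\|f\|_{\nu+2u}$.

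(iv) Write $v=G_1*G_2$, with $G_1=(1-\nabla^2)^{-u}\delta$, $G_2=(1-\nabla^2)^uv$ and $u$ large. Then
$$Jf(x,y)=\int dy'\,[\nabla f(x)\cdot\nabla G_1(x-y')]\,G_2(y-y').$$
By Fubini's theorem, the integral over $y'$ of the product of the two $\nu$-norms is at most $C\|f\|_{\nu+1}$.

Equations (B1) and (B3) have a unique formal solution in powers of $\epsilon$. Its coefficients are $O(1)$ by (i)–(iv), and by Sec. III it equals $\epsilon^{n-2}\sum_\ell\rho_0^{-\ell}F^{(\ell)}$.

Suppose that all cumulants agree with this solution up to $O(\epsilon^M)$. This is true for $M=0$. The cumulants on the right of Eq. (B3) carry a factor $\epsilon$, so the equal-time cumulants agree up to $O(\epsilon^{M+1})$. The right of Eq. (B1) also carries a factor $\epsilon$. Duhamel's formula and induction on the number of distinct times then extend the improved bound to all cumulants.

This proves Eq. (4) at finite $L$. As $L\to\infty$, the Riemann sums in the coefficients converge to the integrals.

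### 4. Fixed wavevector for $n=2$

We repeat the induction for cumulants with one plane wave $e_k$ at time $0$ and all other arguments at a common time $t$. The plane wave appears in only one factor of each product. It is never acted upon, except as a factor of modulus one in Eq. (B2). Only the initial bound $\kappa=O(1)$ needs a new proof.

These cumulants are combinations of bounded moments and of covariances $\operatorname{Cov}(X(t),\phi(e_k))$. Here $X$ is a product of variables $\phi(f_i)$, possibly multiplied by the tilt. Let $X_y$ be its translate by $y$, and let $\hat X=\int dy\,e_{-k}(y)X_y$. By translation invariance, the covariance equals $L^{-d}\operatorname{Cov}(\hat X(t),\phi(e_k))$.

Equation (A3) gives $\int dy\,\langle|D_xX_y|^2\rangle^{1/2}=O(\epsilon)$. By Eq. (A2), both $\hat X$ and $\phi(e_k)$ then have variance $O(L^d)$, so the covariance is $O(1)$. Finally, $\kappa(f,e_k)$ is the two-point function multiplied by a Fourier coefficient of $f$. This completes the proof.

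## Appendix C: Derivation of Result 2

### 1. Histories

We iterate Duhamel's formula for Eq. (2), going backward from time $t$ to time $0$. A factor containing no mode of $Q$ is static and is evaluated at once. Each stage is then a product of factors $F(\text{lines}|B)$, where the blocks $B$ partition $Q$ and the lines are the modes at the running time.

Successive stages are separated by one of three vertices.

- **Loop.** A line splits in two within its factor. This is the third term of Eq. (2), and it costs $1/\rho_0$.
- **Separation.** A line splits in two, and so does its factor. This is the second term, with modes of $Q$ on both sides.
- **Fusion.** Several lines of one factor merge. This is the first term, or the second with a static factor.

Each stage defines a channel with a flow. Its $Q$-blocks are the factors, its $P$-blocks are the connected components of the diagram built so far, and its edges are the lines. The initial graph is a star, and each vertex keeps the graph connected.

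A loop adds one cycle. A separation refines the partition of $Q$ and keeps the number of cycles. A fusion of $j$ lines from $j'$ distinct components merges these components and removes $j-j'$ cycles.

A history contributing to $F^{(\ell)}$ has at most $\ell$ loops. All its stages therefore have rates $E_j\ge\mathcal E_\ell$. Its time dependence is the convolution of the $e^{-E_jt}$, and its weight is integrable in the loop wavevectors. Differentiating in a wavevector only adds polynomial factors. This proves (a).

### 2. The slow stage

Call a stage *slow* if its channel has $\ell$ cycles and the two partitions of hypothesis (b). There are finitely many channels, so for small $\eta$ all other stages have rates at least $\mathcal E_\ell+2\eta$.

A history has at most one slow stage. Indeed, all $\ell$ loops have been used by then. Any further vertex refines the partition of $Q$, coarsens that of $P$, or removes a cycle, and none of these changes can be undone.

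Histories without a slow stage, and flows with $E\ge\mathcal E_\ell+\eta$, contribute only to the error in Eq. (7). For the others, the convolution equals
$$e^{-Et}\prod_{j\text{ not slow}}\frac1{E_j-E}+O\big((1+t)^ce^{-(\mathcal E_\ell+2\eta)t}\big).\tag{C1}$$

We cut such a history at its slow stage. The part on the side of $Q$ is at tree level, and sums to $\prod_{B\subset Q}F^{(0)}(q^B|B;s)$. On the side of $P$, no cycle has been removed, so each component is a tree. Let $R_B(q^B;s)$ be the sum of the tree diagrams leading from a block $B\subset P$ to the labeled lines $q^B$.

Every time-ordered family of such trees, with its lines assigned to $Q$-blocks so as to form a connected graph, comes from exactly one history. To recover it, undo the vertices starting from the cut. Undoing a fusion keeps the lines in one factor. A splitting was a loop if its two lines lie in the same factor, and a separation otherwise. The side of $P$ thus sums to $\prod_{B\subset P}R_B$, and the labeling of parallel edges is compensated by $1/\sigma_\Gamma$.

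The product in Eq. (C1) factorizes over the two sides. On each side, its weighted sum is the limit as $s\to\infty$ of $e^{Es}$ times the corresponding product of functions. The limit also exists block by block, since the gap applies to stages in which only one block differs from the slow stage.

We obtain Eq. (7), with $b_B$ for each $Q$-block, but with
$$\alpha_B=\lim_{s\to\infty}e^{s\sum_{e\ni B}\Omega(q_e)}R_B(q^B;s)$$
in place of $b_B/\prod_{e\ni B}S(q_e)$ for each $P$-block.

### 3. Identification of $\alpha_B$

We apply the same decomposition to $F^{(0)}(B|q^B;s)$. Consider its star channel, in which $B$ is one block and each $q_e$ is its own block. It contributes $\alpha_B\prod_eS(q_e)e^{-\Omega(q_e)s}$. It remains to show that any other channel $\Gamma'$ of this function decays faster.

Replace the vertex $B$ of $\Gamma$ by the tree $\Gamma'$, attaching each old edge $e$ to the block of $\Gamma'$ that contains $q_e$. Then contract the old edges, deleting those that have become self-loops. The result is a channel for $(P,Q)$ with at most $\ell$ cycles. Its rate is $E(\Gamma')+\sum_{e\not\ni B}\Omega(q_e)$.

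Either one of its partitions has changed, or it has the same blocks as $\Gamma$ and fewer edges. It is therefore not slow, and $E(\Gamma')\ge\sum_{e\ni B}\Omega(q_e)+\eta$. Hence $b_B=\alpha_B\prod_{e\ni B}S(q_e)$, which proves (b).

## Appendix D: Derivation of Result 3

### 1. Optimal channels

Since $\mathcal E_\ell\le\Omega(k)$, every edge of an optimal flow satisfies $|q_e|\le|k|<k_c$. In this ball, $\Omega$ is strictly convex and radially increasing, with $\Omega(0)=0$. It is thus strictly superadditive on parallel vectors.

The condition $k_A\ne k_B$ ensures that the nonzero edges of any flow form a connected graph. Indeed, a proper component would give two equal partial sums. We now take an optimal channel and flow, and apply four moves.

(i) Projecting the flow on the common direction strictly lowers the rate, unless it is already collinear. We may therefore treat the $q_e$ as real numbers.

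(ii) Halving a nonzero edge strictly lowers the rate and adds one cycle. The channel thus has exactly $\ell$ cycles, and $\mathcal E_{\ell+1}<\mathcal E_\ell$. It has no zero edge, since one could delete that edge and halve another.

(iii) Suppose that an edge between $B\subset P$ and $B'\subset Q$ is negative. There are then positive edges from some $B_1$ to $B'$, and from $B$ to some $B_2'$. Let $u$ be the smallest of the three magnitudes. Reduce all three by $u$, delete those that vanish, and add an edge $u$ from $B_1$ to $B_2'$. The number of edges does not grow. By superadditivity, the rate drops by at least $2\Omega(u)$. All edges are therefore positive.

(iv) Suppose that a block contains several modes, and split it into $B_1$ and $B_2$. Lay its edges end to end and cut them at length $|k_{B_1}|$. If the cut falls inside an edge, the rate decreases strictly and the number of cycles is unchanged. Otherwise the rate is unchanged and a cycle is lost, contradicting (ii). All blocks are therefore single modes.

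The hypothesis of Result 2(b) thus holds for every $\ell$.

### 2. Amplitudes

For parallel arguments in the ball, each bracket in Eq. (8) is positive, and so is each factor $q_J\cdot q_A\tilde v(q_A)$. By induction, $a(q_1,\dots,q_m)$ is nonzero and has the sign $(-1)^{m-1}$. Equation (10) applies near the optimal flow.

Each edge has two ends, so the integrand of Eq. (7) is $\prod_Ba(q^B)\prod_eS(q_e)e^{-\Omega(q_e)t}$. Its sign is $(-1)^{2(\text{number of edges})-n}=(-1)^n$.

By convexity, each optimal channel has a unique and nondegenerate optimal flow. Laplace's method gives
$$F^{(\ell)}=A_\ell\,(2\pi t)^{-\ell d/2}e^{-\mathcal E_\ell t}\,[1+O(1/t)],\qquad(-1)^nA_\ell>0.\tag{D1}$$

### 3. Errors

The rate $\mathcal E_\ell$ is locally Lipschitz in the external wavevectors. By Result 2(a), averaging at resolution $\delta$ changes $F^{(\ell)}$ by a relative amount $O(\delta t^c)$. For $1\le t\le\tau\ln\rho_0$, this is $O(1/t)$.

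By Result 1, the remainder beyond order $M$ is $O(\rho_0^{-M-1}t^c)$. The term $\ell=0$ of Eq. (11) has magnitude at least $|A_0|\rho_0^{-\tau\Omega(k)}\ge|A_0|\rho_0^{-M}$. The remainder is therefore also a relative error $O(1/t)$.

All the terms (D1) have the same sign, so their relative errors carry over to the sum. This proves Eq. (11).
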